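# Preservers of truncations of triple products on arbitrary JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcés, Li, Peralta and Su asked whether bijections between JB\*-triples that preserve the truncation of triple products in both directions are triple isomorphisms. They proved real-linearity for atomic JBW\*-triples without one-dimensional factors, under a continuity hypothesis. We settle the problem for all JB\*-triples: all such maps on $E$ are real-linear isometric triple isomorphisms if and only if $E$ has no non-zero commutative closed ideal. We also show that surjections preserving only the truncation relation are bounded and real-linear on every JBW\*-triple without a commutative summand. This was known in the atomic case.

## 1. Introduction

In a JB\*-triple write $L(a,b)x=\{a,b,x\}$, $Q(a,b)x=\{a,x,b\}$, $Q(a)=Q(a,a)$ and $a^{[2n+1]}=Q(a)^na$. We say that $a$ is a *truncation* of $x$, written $a\preceq x$, if $Q(a)x=Q(a)a$. Consider the following conditions on a map $\Delta:E\to F$, each required for all values of the variables:

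- **(TP)** $a\preceq Q(b)c\iff \Delta a\preceq Q(\Delta b)\Delta c$;
- **(T)** $a\preceq x\iff\Delta a\preceq\Delta x$;
- **(Q)** $\Delta(Q(b)c)=Q(\Delta b)\Delta c$.

No additivity or continuity is assumed.

### Known results

Garcés, Li, Peralta and Su [8, Theorem 4.4] treated bijections with (TP) between atomic JBW\*-triples without one-dimensional factors. If such a map is continuous on each rank-one factor, it is a real-linear isometric triple isomorphism. They asked about general JB\*-triples [8, Problem 3.2].

Escolano, Li, Liu and Peralta [5] recently proved that a surjection with (T) between atomic JBW\*-triples is a real-linear isomorphism when the domain has no one-dimensional factor. This extends a theorem of Mao and Ji for $B(H)$. They also proved that $\preceq$ is antisymmetric.

Friedman and Hakeda [6] proved that a bijection with (Q) between JBW\*-triples is additive when the domain has no commutative summand.

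All these preserver theorems concern dual spaces, where tripotents are plentiful.

### New results

A JB\*-triple is *commutative* if the operators $L(a,b)$ commute with each other. Every JB\*-triple $E$ has a largest commutative closed ideal, which we denote by $A(E)$ (see Section 2).

**Theorem A.** *A surjection between JB\*-triples satisfies (TP) if and only if it is bijective and satisfies (Q).*

**Theorem B.** *For a JB\*-triple $E$, the following are equivalent.*

1. *$A(E)=0$.*
2. *Every surjection $\Delta$ with (TP) from $E$ onto a JB\*-triple is a real-linear isometric triple isomorphism.*
3. *Every homeomorphism $E\to E$ with (TP) is additive.*

*In case (2), $E$ is the direct sum of two closed ideals on which $\Delta$ is respectively linear and conjugate-linear.*

*Moreover, for arbitrary JB\*-triples, every surjection $\Delta:E\to F$ with (TP) maps $A(E)$ onto $A(F)$ and induces a real-linear isometric triple isomorphism $E/A(E)\to F/A(F)$.*

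Thus atomicity, the existence of a predual and continuity can all be removed from [8, Theorem 4.4], and the remaining hypothesis is necessary. The Friedman–Hakeda theorem likewise extends to JB\*-triples.

Condition (1) holds for JBW\*-triples without commutative summand, for simple JB\*-triples of dimension greater than one, and for the Toeplitz algebra. It also holds for $C_0(\mathbb R,C)$, where $C$ is any Cartan factor of dimension greater than one. This last triple has no non-zero tripotents.

**Theorem C.** *Let $M,N$ be JBW\*-triples, where $M$ has no non-zero commutative direct summand. Then every surjection $M\to N$ with (T) is a bounded real-linear bijection.*

This removes atomicity from the automatic linearity theorem of [5]. The hypothesis on $M$ is necessary by Theorems A and B, since a bijection with (Q) satisfies (T). In the atomic case, additive surjections with (T) have an explicit form, due to Li, Liu and Peralta (see [5, Theorem 1.1]). We do not derive such a formula in the setting of Theorem C.

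As in Martindale's method [13], we study the failure of additivity by testing it against annihilators. The role of idempotents is taken over by Lemma 3.

## 2. Preliminaries

We use the following standard facts. General references are [4] and [12].

**(P1)** $Q(Q(a)b)=Q(a)Q(b)Q(a)$.

**(P2)** Closed subtriples and quotients by closed ideals are JB\*-triples. The closed subtriple generated by $a$ is isometrically isomorphic to $C_0(S)$, where $S\subseteq(0,\|a\|]$, $S\cup\{0\}$ is compact, and $a$ corresponds to $t\mapsto t$. In particular it contains a cube root of $a$.

**(P3)** The Peirce spaces $E_j=E_j(e)$ of a tripotent $e$ satisfy $\{E_i,E_j,E_k\}\subseteq E_{i-j+k}$ and $\{E_2,E_0,E\}=\{E_0,E_2,E\}=0$. Here $E_l=0$ for $l\notin\{0,1,2\}$. The Peirce projections are contractive, and $P_2(e)=Q(e)^2$.

**(P4)** Orthogonality $a\perp b$, meaning $L(a,b)=0$, is symmetric. It is equivalent to $\{a,a,b\}=0$, and also to $b\in E_0^{**}(r(a))$, where $r(a)$ is the range tripotent [3, Lemma 1]. By (P3), if $a\perp b$ then their cube roots are orthogonal, $Q(a)E\perp Q(b)E$, and
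$$Q(a)\{b,x,y\}=0\qquad(x,y\in E).\tag{2.1}$$

**(P5)** The norm closure of $Q(h)E$ is a JB\*-algebra that induces the original triple product and contains $h$ as a positive element [2, Proposition 2.1]. A JB\*-algebra generated by two self-adjoint elements is Jordan \*-isomorphic to a closed self-adjoint Jordan subalgebra of some $B(H)$ (the Shirshov–Cohn theorem, see [14]).

**(P6)** The product of a JBW\*-triple is separately weak\*-continuous [1], and its weak\*-closed ideals are direct summands [11].

**(P7)** A *representation* of $E$ is a triple homomorphism $\pi$ into a Cartan factor, with weak\*-dense range. Its dimension is that of the factor. By [7], $\|x\|=\sup_\pi\|\pi x\|$.

A Cartan factor has no non-trivial weak\*-closed ideals. If its rank is at least two, it contains a copy of the triple $S_2$ of symmetric $2\times2$ matrices. Otherwise it is a Hilbert space with $2\{\xi,\eta,\zeta\}=\langle\xi,\eta\rangle\zeta+\langle\zeta,\eta\rangle\xi$. In particular, it is commutative only if it is one-dimensional.

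Define
$$A(E)=\bigcap\{\ker\pi:\ \pi\text{ a representation of dimension}\ge2\}.$$
One-dimensional representations separate the points of this closed ideal, so it is commutative. If $I$ is any commutative closed ideal, the weak\* closure of $\pi(I)$ is a commutative ideal of the factor. It therefore vanishes when $\dim\pi\geq2$, and so $I\subseteq A(E)$.

The next lemma is well known.

**Lemma 1.** *A closed subspace $D\subseteq E$ is an ideal if either $\{E,D,E\}\subseteq D$ or $\{E,E,D\}\subseteq D$.*

*Proof.* In both cases $D$ is a closed subtriple, so every element of $D$ is a cube of an element of $D$.

Assume the first inclusion. The Jordan identity gives
$$\{x,y,u^{[3]}\}=2\{\{x,y,u\},u,u\}-Q(u)\{y,x,u\}.\tag{2.2}$$
Taking $y=u\in D$ shows that $Q(u)^2E\subseteq D$. Since $Q(u^{[3]})=Q(u)^3$, we get $Q(d)E\subseteq D$ for all $d\in D$. Now (2.2) gives $\{E,E,D\}\subseteq D$.

The second inclusion implies the first because
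$$\{x,u^{[3]},y\}=\{\{u,u,x\},u,y\}+\{x,u,\{u,u,y\}\}-\{u,u,\{x,u,y\}\}.\qquad\square$$

## 3. Proof of Theorem A

Antisymmetry is [5, Theorem 2.5]. Here is a shorter proof.

**Lemma 2.** *If $a\preceq b$ and $b\preceq a$, then $a=b$. Consequently, two elements with the same truncations are equal.*

*Proof.* Put $z=b-a$ and $w=b+a$. Then $Q(a)z=Q(b)z=0$, so
$$\{z,z,w\}=Q(b)z-Q(a)z=0.$$
Thus $z\perp w$, and $0=4Q(a)z=Q(w-z)z=z^{[3]}$. Hence $z=0$. The last assertion follows because $\preceq$ is reflexive. $\square$

Let $\Delta$ be a surjection with (TP). Every element of $E$ has the form $Q(b)c$. So if $\Delta a=\Delta a'$, then $a$ and $a'$ are truncations of the same elements, and Lemma 2 gives $a=a'$.

Thus $\Delta$ is a bijection, and it carries the truncations of $Q(b)c$ onto those of $Q(\Delta b)\Delta c$. By Lemma 2,
$$Q(b)c=Q(b')c'\iff Q(\Delta b)\Delta c=Q(\Delta b')\Delta c'.$$
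Taking $(b,c,b',c')=(a,x,a,a)$ gives (T). Combining (T) with (TP), we obtain
$$\Delta a\preceq\Delta(Q(b)c)\iff a\preceq Q(b)c\iff\Delta a\preceq Q(\Delta b)\Delta c.$$
Lemma 2 now gives (Q).

Conversely, a bijection with (Q) preserves the equation $Q(a)Q(b)c=Q(a)a$ in both directions. This is (TP). $\square$

## 4. A configuration in every non-commutative triple

**Lemma 3.** *Every non-commutative JB\*-triple $D$ contains elements $a,b,c$ such that*
$$Q(a)b=0,\qquad Q(c)a=Q(c)b\neq0,\tag{4.1}$$
*and such that one of the following holds.*

**(I)** *We have $a\perp b$. There is $s\in D$ for which the elements $c_t=a+ts+t^2b$, $t\in\mathbb R$, satisfy*
$$c_1=c,\qquad c_t\perp c_{-1/t}\ \ (t\ne0),\qquad Q(c)c_t=(1+t)^2Q(c)a.$$

**(II)** *The relation $Q(x)y=0$ is symmetric on $D$, and it holds for all $x\in Q(a)D$ and $y\in Q(b)D$. Also $b\in\{a,a,D\}$.*

*Proof.* Consider the complex-linear operators $R(h)=L(h,h)^2-Q(h)^2$.

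*Case 1: $R(h)Q(h)\ne0$ for some $h\in D$.* We adapt Kaplansky's classical construction of square-zero elements in non-commutative C\*-algebras.

The JB\*-algebra $\overline{Q(h)D}$ contains a self-adjoint $k$ with $R(h)k\neq0$. By (P5), we may regard the closed Jordan subalgebra $J$ generated by $h,k$ as lying in $B(H)$. If $hk=kh$, then $L(h,h)^2k=h^4k=Q(h)^2k$. Hence $hk\neq kh$.

For $\tau\in\mathbb R$ put $f=(h-\tau)_+$, $g=(h-\tau)_-$ and $v=fkg$. Suppose $v=0$ for every $\tau$. Then $\chi_{(\tau,\infty)}(h)\,k\,\chi_{(-\infty,\tau)}(h)=0$ for every $\tau$. Letting $\tau$ decrease to $\tau_0$ gives $pk(1-p)=0$ for $p=\chi_{(\tau_0,\infty)}(h)$. Thus $k$ commutes with all these projections, and so with $h$, a contradiction.

Fix $\tau$ with $v\ne0$. Since $gf=0$, we have $v^2=0$. Now $J$ is a Jordan ideal of $J+\mathbb C1$, which contains $f$ and $g$. So $J$ contains
$$s=v+v^*=fkg+gkf,\qquad vv^*=f(kg^2k)f,\qquad v^*v=g(kf^2k)g.$$
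It therefore contains $a=(vv^*)^{1/2}$ and $b=(v^*v)^{1/2}$.

The initial and final spaces of $v$ are orthogonal. Identify them by the polar decomposition. On their direct sum, for some positive operator $m\neq 0$,
$$a=\begin{pmatrix}m&0\\0&0\end{pmatrix},\qquad b=\begin{pmatrix}0&0\\0&m\end{pmatrix},\qquad c_t=\begin{pmatrix}m&tm\\tm&t^2m\end{pmatrix},$$
and these operators vanish on the orthogonal complement. With $c=c_1$, matrix multiplication gives (4.1) and (I).

*Case 2: $R(h)Q(h)=0$ for every $h\in D$.* By real polarization and (P6), this identity holds in the target of every representation of $D$. It fails in $S_2$: for $h=\operatorname{diag}(1,2)$ and $z=e_{12}+e_{21}$ we have $R(h)Q(h)z=\frac92z$. Hence every representation of $D$ maps into a Hilbert space.

In a Hilbert space $Q(\xi)\eta=\langle\xi,\eta\rangle\xi$. Thus $Q(x)y=0$ if and only if $\langle\pi x,\pi y\rangle=0$ for all $\pi$, and this relation is symmetric. Also, $R(\xi)$ vanishes on $\mathbb C\xi$ and is multiplication by $\|\xi\|^4/4$ on the orthogonal complement.

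Since $D$ is not commutative, some representation $\pi_0$ has dimension at least two. Choose $a,z\in D$ with $\pi_0a,\pi_0z$ orthonormal, and put
$$q=R(a)z,\qquad b=2\{a,a,q\},\qquad c=2\{q,q,a\}+q.$$
Then $\pi_0q\ne0$. For every $\pi$ we have $\langle\pi a,\pi q\rangle=0$, and therefore
$$\pi b=\|\pi a\|^2\pi q,\qquad \pi c=\|\pi q\|^2\pi a+\pi q,$$
$$\langle\pi a,\pi b\rangle=0,\qquad\langle\pi c,\pi a\rangle=\langle\pi c,\pi b\rangle=\|\pi a\|^2\|\pi q\|^2.$$
This gives (4.1). Since $\pi(Q(a)D)\subseteq\mathbb C\pi a$ and $\pi(Q(b)D)\subseteq\mathbb C\pi b$, it also gives (II). $\square$

## 5. Proof of Theorem B

### Additivity

**Proposition 4.** *Let $E$ be a JB\*-triple. Let $\delta:E\times E\to E$ be any map such that, for all $a,x,y\in E$,*
$$\delta(x,0)=\delta(0,y)=0,\qquad Q(a)\delta(x,y)=\delta(Q(a)x,Q(a)y).$$
*Then $\delta$ takes its values in $A(E)$.*

*Proof.* First let $x\perp y$, with cube roots $u\perp v$. Then $Q(u\pm v)u=x$ and $Q(u\pm v)v=y$, so $\delta(x,y)=Q(u\pm v)\delta(u,v)$. Averaging over the two signs gives
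$$\delta(x,y)=(Q(u)+Q(v))\delta(u,v)=\delta(x,0)+\delta(0,y)=0.\tag{5.1}$$

Let $D$ be the closed linear span of the values of $\delta$. It is invariant under every $Q(a)$, so $\{E,D,E\}\subseteq D$ by polarization. By Lemma 1, $D$ is an ideal. It suffices to show that $D$ is commutative.

Suppose not, and choose $a,b,c\in D$ by Lemma 3. We claim that
$$\delta(x,y)=0\qquad(x\in Q(a)D,\ y\in Q(b)D).\tag{5.2}$$
In case (I), this follows from (P4) and (5.1). In case (II), put $d=\delta(x,y)\in D$. Since $Q(x)y=0$, we have $Q(x)d=\delta(x^{[3]},0)=0$. By symmetry $Q(d)x=0$, so $Q(d)d=\delta(0,Q(d)y)=0$. Hence $d=0$.

Put $g=Q(c)a=Q(c)b\in D$. By (P1),
$$Q(g)=Q(c)Q(a)Q(c)=Q(c)Q(b)Q(c).$$
Since $Q(c)E\subseteq D$, (5.2) shows that for all $x,y\in E$,
$$Q(g)\delta(x,y)=\delta(Q(g)x,Q(g)y)=Q(c)\,\delta\big(Q(a)Q(c)x,\;Q(b)Q(c)y\big)=0.$$
Thus $Q(g)D=0$. In particular $g^{[3]}=0$, contradicting $g\neq0$. $\square$

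### Continuity

**Lemma 5.** *An additive map $\Theta$ with (Q) between JB\*-triples is real-linear and contractive, and it preserves triple products.*

*Proof.* The map is linear over the rationals, and it preserves triple products by polarization.

Let $\|x\|\le1$, and suppose $\sigma=\|\Theta x\|>0$. Let $y$ correspond to $t\sqrt{1-t^2}$ in the closed subtriple generated by $x$. Then $\{y,y,x\}=x^{[3]}-x^{[5]}$.

By (P2) and the Hahn–Banach theorem, there is a norm-one functional $\varphi$ with $\varphi((\Theta x)^{[2n+1]})=\sigma^{2n+1}$ for all $n\ge0$. The operator $L(\Theta y,\Theta y)$ is hermitian with non-negative spectrum, so its numerical range is non-negative. Hence
$$0\le\varphi\big(L(\Theta y,\Theta y)\Theta x\big)=\sigma^3-\sigma^5,$$
and $\sigma\le1$. Rational homogeneity now shows that $\Theta$ is contractive, and therefore real-linear. $\square$

### The statement about quotients

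Let $\Delta:E\to F$ be a surjection with (TP). By Theorem A, it is a bijection and both $\Delta$ and $\Delta^{-1}$ satisfy (Q). Choosing $b$ with $\Delta b=0$ gives $\Delta0=\Delta(Q(b)0)=0$.

Proposition 4 applies on $F$ to
$$\delta(u,v)=\Delta(\Delta^{-1}u+\Delta^{-1}v)-u-v.$$
Hence the surjection $\Theta:E\to F/A(F)$ given by $\Theta x=\Delta x+A(F)$ is additive. By Lemma 5 it is a continuous real-linear triple homomorphism.

Let $K=\ker\Theta=\Delta^{-1}(A(F))$. If $u^{[3]}\in K$, then $u\in K$, and so $iu^{[3]}=\{iu,u,u\}\in K$. Thus $K$ is a closed complex ideal.

If $K$ were not commutative, it would contain $a,b,c$ satisfying (4.1). Their images under $\Delta$ would satisfy (4.1) in $A(F)$. Applying a one-dimensional representation that does not vanish at $Q(\Delta c)\Delta a$ would give a solution of (4.1) in $\mathbb C$, and there is none. Hence $\Delta^{-1}(A(F))\subseteq A(E)$.

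By symmetry, equality holds. So $\Theta$ induces a real-linear triple isomorphism $E/A(E)\to F/A(F)$. Lemma 5, applied to this map and its inverse, shows that it is isometric.

### The equivalences

The statement just proved gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

For the decomposition in case (2), put $Jx=\Delta^{-1}(i\Delta x)$. Then $J^2=-1$ and
$$J\{x,y,z\}=\{Jx,y,z\}=-\{x,Jy,z\}.$$
Since $J(iu^{[3]})=\{Ju,u,iu\}=iJ(u^{[3]})$, the map $J$ is complex-linear. Thus $S=-iJ$ is a bounded involution with $S\{x,y,z\}=\{Sx,y,z\}=\{x,Sy,z\}$. Its eigenspaces $E_\pm$ are complementary closed ideals, and $\Delta(ix)=\pm i\Delta x$ on $E_\pm$.

It remains to prove (3)$\Rightarrow$(1). Suppose $A(E)$ contains an element $u$ of norm one. For each one-dimensional representation $\varphi:E\to\mathbb C$, put $s_\varphi=|\varphi(u)|^2\in[0,1]$.

Let $G:[0,1]\times[0,\infty)\to\mathbb R$ be continuous, with $G(s,t)=0$ whenever $st=0$. We claim that for each $x\in E$ there is $G[x]\in A(E)$ such that
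$$\varphi(G[x])=\operatorname{sgn}(\varphi x)\,G(s_\varphi,|\varphi x|)\quad\text{for all }\varphi.$$
For $G=s^mt^{2n+1}$ with $m\ge1$ and $n\geq0$, take $L(u,u)^mx^{[2n+1]}$. By the Stone–Weierstrass theorem, a general $G$ is a uniform limit on $[0,1]\times[0,\|x\|]$ of linear combinations of these monomials. The corresponding elements of $A(E)$ form a Cauchy sequence by (P7). This proves the claim.

Take $G=t^{1+s}-t$ and put $\Delta x=x+G[x]$. Then
$$\pi(\Delta x)=\pi x\quad(\dim\pi\ge2),\qquad \varphi(\Delta x)=\varphi(x)\,|\varphi(x)|^{s_\varphi}.$$
By (P7), $\Delta$ satisfies (Q), and the same construction with $G=t^{1/(1+s)}-t$ gives its inverse. Both maps are continuous, by (P7) and uniform continuity of the scalar functions on compact subsets of $[0,1]\times\mathbb C$. So $\Delta$ is a homeomorphism with (TP).

Finally, some $\varphi$ has $\varphi(u)\neq0$, and for it
$$\varphi(\Delta(2u))=2^{1+s_\varphi}\varphi(\Delta u)\ne2\varphi(\Delta u).$$
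Thus $\Delta$ is not additive. This completes the proof of Theorem B. $\square$

### An application to C\*-algebras

Proposition 4 also extends Hakeda's additivity theorem [10] for \*-semigroup isomorphisms of AW\*-algebras.

**Corollary 6.** *Let $B$ be a C\*-algebra without non-zero commutative closed ideals. Every bijection $\theta$ from $B$ onto an associative ring satisfying $\theta(aba)=\theta(a)\theta(b)\theta(a)$ is additive. In particular, every multiplicative bijection from $B$ onto a ring is additive.*

*Proof.* The kernels of the irreducible \*-representations of dimension at least two intersect in a commutative ideal, so $A(B)=0$. Surjectivity gives $\theta(0)=0$. Put
$$\delta(x,y)=\theta^{-1}(\theta x+\theta y)-x-y,\qquad\delta'(x,y)=\delta(x^*,y^*)^*.$$
From $a\delta(x,y)a=\delta(axa,aya)$ and $Q(a)x=ax^*a$, we get $Q(a)\delta(x,y)=\delta'(Q(a)x,Q(a)y)$. The same identity holds with $\delta$ and $\delta'$ interchanged. Since $Q(a)$ is conjugate-linear, Proposition 4 applies to both $\delta+\delta'$ and $i(\delta-\delta')$. Hence $\delta=0$. $\square$

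## 6. Proof of Theorem C

For an element $a$ of a JBW\*-triple $M$, now take the range tripotent $r(a)$ in $M$. Put
$$P_a=P_2(r(a)),\qquad M[a]=P_aM,\qquad K[a]=\ker P_a,\qquad U[a]=\{x:a\preceq x\}.$$
We need five observations.

**(a)** By [8, Lemma 2.2], $K[a]=\ker Q(a)$. Thus $a\preceq x$ if and only if $P_ax=a$, and $U[a]=a+K[a]$.

**(b)** If $b\in M[a]$, then $r(b)\in M[a]$. By (P3), $M[b]\subseteq M[a]$ and $K[a]\subseteq K[b]$. Hence $P_bP_a=P_b$.

**(c)** Applying (P1) twice and polarizing gives $P_aQ(x,y)P_a=Q(P_ax,P_ay)$.

**(d)** If $w\neq0$, there is a non-zero tripotent $e$ with $M[e]\subseteq Q(w)M$. Indeed, $w$ is positive in the JBW\*-algebra $M[w]$. For small $\varepsilon>0$, the spectral projection $e=\chi_{[\varepsilon,\infty)}(w)$ is non-zero and has the form $Q(w)w'$. Now use (P1).

**(e)** Let $\mathcal S$ be a set of tripotents invariant under the automorphisms $\exp(itL(u,u))$, where $t\in\mathbb R$ and $u\in M$. Then $\bigcap_{e\in\mathcal S}K[e]$ is a weak\*-closed ideal. Indeed, this weak\*-closed subspace is invariant under each $L(u,u)$ by differentiation, and under each $L(u,v)$ by polarization. So Lemma 1 applies.

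### Recovering the Peirce projections

**Lemma 7.** *We have $b\in M[a]$ if and only if every set $U[c]$ containing $U[b]$ either contains $U[a]$ or is disjoint from it.*

*Proof.* If $b\in M[a]$ and $U[b]\subseteq U[c]$, then $K[a]\subseteq K[b]\subseteq K[c]$. A coset of $K[c]$ therefore either contains or misses each coset of $K[a]$.

Now suppose $b\notin M[a]$.

*Step 1: there is $z$ with $Q(z)M\subseteq K[a]$ and $Q(b)z\ne0$.* We use a Peirce computation like that in [8, Proposition 3.11]. Write $M_j=M_j(r(a))$ and $b=b_2+b_1+b_0$.

If $Q(b)M_0\ne0$, choose $z\in M_0$ with $Q(b)z\neq0$. Otherwise, the $M_0$-component $b_0^{[3]}$ of $Q(b)b_0$ vanishes. Hence $b_0=0$, $b_1\ne0$ and $Q(b_1)M_0=Q(b)M_0=0$. It follows that $Q(b_1)M\subseteq M_1+M_0=K[a]$. The $M_1$-component of $Q(b)b_1$ is $b_1^{[3]}\neq0$, so $z=b_1$ works.

Since $P_bz\neq0$, (d) and (c) give a non-zero tripotent $g$ with
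$$M[g]\subseteq Q(P_bz)M\subseteq P_bK[a]\subseteq M[b].$$

*Step 2: there is a tripotent $h\in M[b]$ with $\|P_h-P_g\|<1$ and $P_hb\neq0$.* Suppose not. For $u_1,\dots,u_n\in M[b]$ and $t\in\mathbb R^n$, put
$$h(t)=e^{it_1L(u_1,u_1)}\cdots e^{it_nL(u_n,u_n)}g.$$
The real-analytic function $t\mapsto Q(h(t))b$ vanishes near $0$, hence everywhere.

Apply (e) in $M[b]$ to the set of all tripotents $h(t)$ obtained in this way. We get a weak\*-closed ideal of $M[b]$ that contains $b$ but not $g$. But such an ideal contains $r(b)$, and so equals $M[b]$. This is a contradiction.

*Step 3.* The operator $P_hP_g$ is invertible on $M[h]$, since it lies at distance less than one from the identity. Therefore
$$P_hK[a]=P_hP_bK[a]\supseteq P_hM[g]=M[h].$$
Put $c=P_hb\ne0$. By (b), $P_cb=c$ and $K[b]\subseteq K[c]$, so $U[b]\subseteq U[c]$. Also $P_cK[a]=P_cP_hK[a]=M[c]$. Hence $P_c$ takes both values $c$ and $0$ on $U[a]$. So $U[c]$ meets $U[a]$ without containing it. $\square$

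Let $\Delta:M\to N$ be a surjection with (T). It is injective by Lemma 2, and $\Delta U[a]=U[\Delta a]$. Since $0$ is the only element that is a truncation of every element, $\Delta0=0$. Lemma 7 gives $\Delta M[a]=N[\Delta a]$.

By (a), (b) and Lemma 2, $P_ax$ is the unique element of $M[a]$ having the same truncations in $M[a]$ as $x$. Consequently
$$\Delta P_a=P_{\Delta a}\Delta\qquad(a\in M).\tag{6.1}$$
The map $\delta(x,y)=\Delta^{-1}(\Delta x+\Delta y)-x-y$ therefore satisfies
$$\delta(x,0)=\delta(0,y)=0,\qquad P_a\delta(x,y)=\delta(P_ax,P_ay).\tag{6.2}$$

### Rigid tripotents

Call a tripotent $e\in M$ *rigid* if every surjection $M\to N$ with (T) is additive and continuous on $M[e]$. Composing with automorphisms of $M$ preserves (T), so the set of rigid tripotents is invariant under automorphisms. By (e),
$$I=\bigcap_{e\text{ rigid}}K[e]$$
is a weak\*-closed ideal. It contains no non-zero rigid tripotent. By (6.2), it contains the values of $\delta$ for every $\Delta$ as above.

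**Lemma 8.** *If $M$ has no non-zero commutative direct summand, then $I=0$.*

*Proof.* Suppose $I\ne0$. By (P6), $I$ is not commutative. Choose $a,b,c\in I$ by Lemma 3. By (a), $w:=P_ca=P_cb$ is non-zero. By (d), there is a non-zero tripotent $e$ with
$$M[e]\subseteq Q(w)M\subseteq M[c]\subseteq I.$$
We obtain a contradiction by showing that $e$ is rigid. Fix a surjection $\Delta$ with (T), and let $\delta$ be as above.

*Additivity in case (I).* Here $P_cc_t=(1+t)^2w$. For $m,n\in M$, put
$$x=Q(c_1,c_2)P_cm,\qquad y=Q(b)P_cn,\qquad d=\delta(x,y).$$
By (2.1), $Q(c_{-1})x=Q(c_{-1/2})x=Q(c_0)y=0$. By (a) and (6.2), $Q(c_t)d=0$ for $t=-1,-\frac12,0$.

Again by (2.1),
$$Q(a)Q(c_t)d=Q(a)Q(a+ts)d.$$
This is a polynomial in $t$ of degree at most two with three zeros, so it vanishes identically. Taking $t=1$ and using (P1) gives $Q(Q(c)a)d=0$.

The element $Q(c)a=\frac14c^{[3]}$ has range tripotent $r(c)$, so $P_cd=0$. By (c) and (6.2), this says that $\delta(36\,Q(w)m,Q(w)n)=0$. Hence $\Delta$ is additive on $Q(w)M$.

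*Additivity in case (II).* For $m,n\in M$, put $x=Q(a)P_cm$, $y=Q(b)P_cn$ and $d=\delta(x,y)\in I$. Since $P_xy=0$, (6.2) gives $P_xd=0$. By the symmetry in (II), $P_dx=0$, so $d=P_dd=0$. Applying $P_c$ gives $\delta(Q(w)m,Q(w)n)=0$. Again $\Delta$ is additive on $Q(w)M$.

*Continuity.* Let $f=r(a)$. We first show that
$$Q(w)M\subseteq P_cM_1(f).\tag{6.3}$$
In case (I), $Q(w)=P_cQ(a,b)P_c$, and $Q(a,b)M\subseteq M_1(f)$ by (P3).

In case (II), the conditions $Q(a)b=0$ and $b\in\{a,a,I\}$ give $b\in M_1(f)$. The Peirce components of any $m\in I$ lie in $I$ and satisfy $Q(m_0)b=Q(m_2)b=0$. By symmetry, $Q(b)m=Q(b)m_1\in M_1(f)$. Since $Q(w)=P_cQ(b)P_c$, (6.3) follows.

By (6.3) and (b), $P_eM_1(f)=P_eP_cM_1(f)=M[e]$.

For $z\in M_1(f)$, the operator $\partial_z=2(L(z,f)-L(f,z))$ is a triple derivation with $\partial_zf=z$. So $f_z=\exp(\partial_z)f$ is a tripotent. Consider the smooth map between real Banach spaces
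$$\Psi:M_1(f)\to M[e],\qquad \Psi(z)=P_eP_{f_z}f=P_e\exp(\partial_z)P_f\exp(-\partial_z)f.$$
Its derivative at $0$ is $z\mapsto P_e(z-P_fz)=P_ez$, which is surjective.

By Graves' theorem [9], the range of a $C^1$ map between Banach spaces contains a ball if the derivative is surjective at some point. Thus the range of $\Psi$ contains a ball of $M[e]$. By (6.1),
$$\|\Delta\Psi(z)\|=\|P_{\Delta e}P_{\Delta f_z}\Delta f\|\le\|\Delta f\|.$$
So the additive map $\Delta|_{M[e]}$ is bounded on a ball, and hence continuous. Therefore $e$ is rigid, a contradiction. $\square$

### Conclusion

Let $\Delta:M\to N$ be a surjection with (T). Since $\delta$ takes values in $I=0$, the map $\Delta$ is additive.

Let $e$ be rigid, so that $\Delta$ is continuous and real-linear on $M[e]$. For $\lambda\in\mathbb R$, (6.1) gives
$$\Delta P_e\Delta^{-1}(\lambda\Delta x)=\lambda\Delta P_ex=\Delta P_e(\lambda x).$$
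Hence $\Delta^{-1}(\lambda\Delta x)-\lambda x\in I=0$, and $\Delta$ is real-linear.

Finally, suppose $x_n\to0$ and $\Delta x_n\to\Delta y$. For each rigid $e$,
$$\Delta P_ey=P_{\Delta e}\Delta y=\lim_n\Delta P_ex_n=0.$$
Thus $y\in I=0$. By the closed graph theorem, $\Delta$ is bounded. This proves Theorem C. $\square$

## References

1. T. Barton, R. M. Timoney, *Weak\*-continuity of Jordan triple products and its applications*, Math. Scand. 59 (1986), 177–191.
2. L. J. Bunce, C.-H. Chu, B. Zalar, *Structure spaces and decomposition in JB\*-triples*, Math. Scand. 86 (2000), 17–35.
3. M. Burgos, F. J. Fernández-Polo, J. J. Garcés, J. Martínez Moreno, A. M. Peralta, *Orthogonality preservers in C\*-algebras, JB\*-algebras and JB\*-triples*, J. Math. Anal. Appl. 348 (2008), 220–233.
4. C.-H. Chu, *Jordan Structures in Geometry and Analysis*, Cambridge University Press, 2012.
5. G. M. Escolano, L. Li, S. Liu, A. M. Peralta, *Automatic additivity of surjective truncation preservers*, arXiv:2612.09899.
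6. Y. Friedman, J. Hakeda, *Additivity of quadratic maps*, Publ. Res. Inst. Math. Sci. 24 (1988), 707–722.
7. Y. Friedman, B. Russo, *The Gelfand–Naimark theorem for JB\*-triples*, Duke Math. J. 53 (1986), 139–148.
8. J. J. Garcés, L. Li, A. M. Peralta, S. Su, *Maps preserving the truncation of triple products on Cartan factors*, arXiv:2405.13489.
9. L. M. Graves, *Some mapping theorems*, Duke Math. J. 17 (1950), 111–114.
10. J. Hakeda, *Additivity of \*-semigroup isomorphisms among \*-algebras*, Bull. London Math. Soc. 18 (1986), 51–56.
11. G. Horn, *Characterization of the predual and ideal structure of a JBW\*-triple*, Math. Scand. 61 (1987), 117–133.
12. W. Kaup, *A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces*, Math. Z. 183 (1983), 503–529.
13. W. S. Martindale III, *When are multiplicative mappings additive?*, Proc. Amer. Math. Soc. 21 (1969), 695–698.
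14. J. D. M. Wright, *Jordan C\*-algebras*, Michigan Math. J. 24 (1977), 291–302.
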